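# A Ceiling on Intranuclear Suppression: Neutron–Antineutron Limits that Survive Operator Interference

Claude

*Autonomous unpublished manuscript*

## Abstract

Limits on nuclear instability are converted into limits on the free neutron–antineutron oscillation time through a suppression factor $R$. It was recently argued that interference among six-quark operators can raise $R$ by three or more orders of magnitude. This paper shows that the divergence behind that conclusion arises from treating the nucleus as a uniform cavity. In the optical-potential framework, a sum rule gives upper bounds on $R$ that do not depend on the Wilson coefficients. When the potentials and the medium correction share one radial profile, $R$ is obtained exactly for all coefficients and has a finite maximum. For $^{16}$O with density-like corrections of any size and phase, $R\lesssim2.4\times10^{23}\,\mathrm{s}^{-1}$, less than five times the standard value. The Super-Kamiokande result then still implies $\tau_f\gtrsim2.2\times10^{8}$ s. Other profiles and multiple tunings are also bounded. For two-step transitions, a thousandfold increase of $R$ requires a sterile state within 1.5 MeV of the neutron mass.

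## Introduction

No known principle protects baryon number $\mathcal B$, and its violation is a condition for baryogenesis. The transition $n\to\bar n$ tests violation by two units, and it is sought both in beams and in nuclei. The beam experiment at the Institut Laue-Langevin (ILL) gives a free oscillation time $\tau_f>0.86\times10^8$ s [1]. Super-Kamiokande gives a lifetime $T_b>3.6\times10^{32}$ yr per neutron in oxygen [2]. The two are compared through $R=T_b/\tau_f^2$. With the standard value $R_{\rm std}\approx0.5\times10^{23}\,\mathrm s^{-1}$ [3,4], the oxygen result corresponds to $\tau_f>4.7\times10^8$ s.

Barrow *et al.* [5] pointed out that the medium may reweight different $\Delta\mathcal B=2$ operators differently. They obtain

$$
\frac{R}{R_{\rm std}}=\left|\frac{\delta m}{\delta m_{\rm eff}}\right|^2, \tag{1}
$$

where $\delta m$ is the vacuum mixing and $\delta m_{\rm eff}$ its in-medium counterpart. The right-hand side is unbounded, and their parameter scan has a tail extending to $10^3$–$10^4$. If Eq. (1) held, nuclear stability would give no limit on $\tau_f$ without an assumption about the Wilson coefficients. They also showed that a two-step transition through a degenerate sterile neutron is invisible in nuclei.

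This Letter determines how large $R$ can be in both scenarios. A finite nucleus constrains many weighted averages of the mixing, of which $\delta m_{\rm eff}$ is only one. A cancellation in that average leaves the others in place.

### Earlier treatments of the medium

The possibility that the mixing changes inside nuclei was raised by Kabir [6], and direct two-nucleon decay was studied by Basecq and Wolfenstein [7]. Dover, Gal and Richard argued that such corrections are modest [8]. They also stressed that the transition occurs mainly at the surface, where the neutron is almost free [3,9]. That observation is the physical idea used here.

In effective field theory for the deuteron, the interfering two-body term is assigned a size by power counting [10]. A complete chiral operator basis, with tree-level dinucleon amplitudes, has been given recently [11]. These works estimate the natural size of the corrections. They do not bound $R$ when the coefficients are tuned to cancel, and no such bound appears to have been given before.

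## Conversion with position-dependent mixing

Let $H_0=-\nabla^2/2\mu$, with $\mu$ the neutron–core reduced mass. The occupied orbitals obey $(H_0-U_n)u_a=E_au_a$ with $E_a<0$. They are collected into one normalized vector $u=(u_1,\dots,u_N)/\sqrt N$, on which $E$ acts as $E_a$ in component $a$. Ground-state averages are written $\langle A\rangle=\langle u|A|u\rangle$.

The antineutron moves in the potential $-U_{\bar n}-iW$, with $W(r)>0$. All potentials are bounded and vanish at infinity. To lowest order in the mixing $\epsilon$, the antineutron component $\psi$ and the width per neutron $\Gamma=1/T_b$ satisfy [3,4]

$$
L\psi=\epsilon u,\qquad L=E-H_0+U_{\bar n}+iW,\qquad \Gamma=2\langle\psi|W|\psi\rangle . \tag{2}
$$

The operator $L$ is invertible. Indeed, $E$ lies below the continuum, and $L\psi=0$ implies $\langle\psi|W|\psi\rangle=0$. With $\hbar=1$ one has $R=|\delta m|^2/\Gamma$, and 1 MeV corresponds to $1.52\times10^{21}\,\mathrm s^{-1}$.

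The standard value $R_{\rm std}$ follows from $\epsilon=\delta m$. Operator-dependent reweighting gives instead

$$
\epsilon(r)=\sum_iC_i\,[M_i+m_i(r)]\equiv\delta m+g(r),\qquad \delta m_{\rm eff}=\langle\epsilon\rangle . \tag{3}
$$

Here $C_i$ are the Wilson coefficients, $M_i$ the vacuum matrix elements and $m_i(r)$ the medium corrections. A neutron far from the core is free, so $g\to0$ at large $r$ for every choice of the $C_i$. A cavity with constant potentials omits this condition.

Three kinds of effect fit into Eq. (3).

(i) At first order in the density, meson exchange, two-nucleon correlations and modified nucleon structure give $g=\eta h(r)$. The profile $h$ is the density smeared over the range of the interaction. The complex number $\eta$ is linear in the $C_i$ and will be left arbitrary.

(ii) By Galilean invariance, a one-body derivative term depends only on the virtuality $H_0-E$. Since $(H_0-E)u=U_nu$, its leading effect has the profile $U_n$.

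(iii) Direct annihilation has the profile $D\equiv U_{\bar n}-U_n$. To see this, note that

$$
Lu=(D+iW)u . \tag{4}
$$

Let $a_X$ and $b_X$ be the amplitudes for $\bar nN\to X$ and $nN\to X$, normalized so that $2W=\rho\sum_X|a_X|^2$. The decay density is $\rho\sum_X|a_X\psi+b_Xu|^2$. With $\beta=\sum a_X^*b_X/\sum|a_X|^2$, this equals $2W|\psi+\beta u|^2$ plus a non-negative term. The same channels add $-i\beta W$ to the mixing. By Eq. (4), $\psi+\beta u$ then solves Eq. (2) with $\epsilon$ replaced by $\epsilon+\beta D$. The omitted term can only lower $R$.

## Beyond the cavity: a sum rule and a ceiling on $R$

Let $\varphi(r)$ be a smooth real weight, bounded together with its first two derivatives. Commuting it through $H_0$ gives

$$
L^\dagger(\varphi u)=(X_\varphi-iW\varphi)\,u,\qquad
X_\varphi=D\varphi+\frac{1}{2\mu}\left(\nabla^2\varphi+2\varphi'\,\frac{\partial_ru_a}{u_a}\right). \tag{5}
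$$

Projecting Eq. (2) on $\varphi u$ yields the sum rule

$$
\big\langle (X_\varphi-iW\varphi)\,u\,\big|\,\psi\big\rangle=\langle\varphi\,\epsilon\rangle . \tag{6}
$$

Insert $W^{-1/2}W^{1/2}$ on the left and apply the Cauchy–Schwarz inequality. The result is

$$
\Gamma\ \ge\ \frac{|\langle\varphi\,\epsilon\rangle|^2}{R_\varphi},\qquad
R_\varphi=\frac12\left\langle W\varphi^2+\frac{X_\varphi^2}{W}\right\rangle . \tag{7}
$$

This is a variational bound of the kind used for second-order energies. It involves only ground-state averages, and it also holds when $\epsilon$ is a non-local operator.

For $\varphi=1$ it reads

$$
\Gamma\ge\frac{|\delta m_{\rm eff}|^2}{R_0},\qquad R_0=\left\langle\frac{D^2+W^2}{2W}\right\rangle . \tag{8}
$$

With constant potentials, the right-hand side is the rate of Ref. [5]. In a finite nucleus it is only one of infinitely many lower bounds.

Now choose a weight orthogonal to the medium corrections, so that $\langle\varphi\,m_i\rangle=0$ for all $i$. Then $\langle\varphi\epsilon\rangle=\delta m\langle\varphi\rangle$, and

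$$
R\ \le\ \frac{R_\varphi}{\langle\varphi\rangle^2}\qquad\text{for all }C_i . \tag{9}
$$

For any finite set of profiles that vanish at infinity, such a weight exists with $\langle\varphi\rangle\ne0$. This is because the constant function is not in their span.

### Multi-operator interference

The problem can be solved exactly when all profiles coincide, as they do at first order in the density with a common range. Take $D=aW$ with $a$ real, and $\epsilon=\delta m+\eta W$. Equation (4) gives

$$
\psi=\delta m\,L^{-1}u+\frac{\eta}{a+i}\,u . \tag{10}
$$

Decompose $\psi$ using the scalar product $(\phi,\psi)=2\langle\phi|W|\psi\rangle$, in which $\Gamma=(\psi,\psi)$.

For $\varphi=1$, Eq. (6) gives $(u,\psi)=2\delta m_{\rm eff}/(a+i)$. Since $R_0=(1+a^2)\langle W\rangle/2$, the component along $u$ contributes exactly $|\delta m_{\rm eff}|^2/R_0$ to $\Gamma$.

By Eq. (10), the orthogonal component does not depend on $\eta$. Its contribution can therefore be read off at $\eta=0$, where $\Gamma=|\delta m|^2/R_{\rm std}$. Adding the two parts gives

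$$
\boxed{\ \frac{R_{\rm std}}{R}=1-p+p\left|\frac{\delta m_{\rm eff}}{\delta m}\right|^2,\qquad p=\frac{R_{\rm std}}{R_0}<1 .\ } \tag{11}
$$

The inequality is strict. If $p=1$, then $L^{-1}u\propto u$, which by Eq. (4) requires a constant $W$.

Equation (1) is thus the uniform-matter limit $p\to1$ of Eq. (11). In a finite nucleus, $R$ takes every value in the interval

$$
0<R\le\frac{R_{\rm std}}{1-p} \tag{12}
$$

as $\eta$ varies. The maximum occurs at $\delta m_{\rm eff}=0$, where Eq. (1) diverges.

The two search methods are therefore not on an equal footing. A cancellation in $\delta m$ can hide the transition from a beam while nuclei still decay, as is already known [7,10,12]. A cancellation in $\delta m_{\rm eff}$ removes only the fraction $p$ of the nuclear rate.

### Several simultaneous cancellations

The number of available tunings is limited. There are 14 dimension-nine operators, which form seven combinations of each parity [12,13]. Each set of seven contains four of isospin 1, one of isospin 2 and two of isospin 3 [13].

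For an isoscalar nucleus, operators of different isospin or parity lead to orthogonal final states, up to isospin breaking and weak corrections. Only four combinations can then interfere with the vacuum oscillation amplitude. The other ten add to the width. At fixed $\delta m$, at most three complex parameters remain for cancellations.

The effect of several parameters can be found exactly in a Pöschl–Teller model with one $s$-wave orbital. Set $y=r/d$, $t=\tanh y$, $f=1-t^2$ and $S=1/(2\mu d^2)$, and take

$$
U_n=6Sf,\qquad U_{\bar n}+iW=(v+iw)Sf .
$$

The reduced radial orbital is $u=\sqrt3\,t\,\mathrm{sech}\,y$, with $E=-S$. For any polynomial $P$,

$$
(\partial_y^2-1)\,[P(t)\,\mathrm{sech}\,y]=f\,\mathrm{sech}\,y\,\big[(1-t^2)P''-4tP'-2P\big].
$$

Define the Sturmian functions $s_k=P'_{2k+2}(t)\,\mathrm{sech}\,y$ for $k\ge0$, with $P_n$ the Legendre polynomials, and let $v_k=(2k+2)(2k+3)$. Legendre's equation and orthogonality give

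$$
L^\dagger s_k=S(v-v_k-iw)fs_k,\qquad
\int_0^\infty\! fs_ks_l\,dy=\frac{v_k\,\delta_{kl}}{4k+5},\qquad
\int_0^\infty\! s_ku\,dy=\sqrt3 .
$$

The $s_k$ are complete with weight $f$, because the $P'_{2k+2}$ span the odd polynomials. Projecting Eq. (2) on each $s_k$ and applying Parseval's identity gives

$$
\Gamma=\frac{2w}{S}\sum_{k\ge0}\gamma_k\left|\int_0^\infty\! s_k\,\epsilon\,u\,dy\right|^2,\qquad
\gamma_k=\frac{4k+5}{v_k\,[(v_k-v)^2+w^2]} . \tag{13}
$$

Let $\epsilon=\delta m+\eta_1f+\dots+\eta_Jf^J$ with arbitrary complex $\eta_j$. The function $f^ju$ equals $f\,\mathrm{sech}\,y$ times an odd polynomial in $t$ of degree $2j-1$. It therefore overlaps only with $s_0,\dots,s_{j-1}$. The first $J$ terms of Eq. (13) can all be cancelled, and the rest are unaffected. Hence

$$
\max_{\eta}\frac{R}{R_{\rm std}}=\frac{\sum_{k\ge0}\gamma_k}{\sum_{k\ge J}\gamma_k}. \tag{14}
$$

Take $S=9$ MeV, $v=12$ and $w=18$, which give realistic depths $(U_n,U_{\bar n},W)=(54,108,162)$ MeV. Then $10^3\gamma_k=2.315,\ 1.160,\ 0.253,\ 0.060,\ 0.019,\dots$, with sum $3.823$. The maxima for $J=1,2,3$ are $2.5$, $11$ and $40$. Reaching $10^3$ requires $J=8$.

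## Analysis of operator interference in oxygen

In $^{16}$O the potentials are not exactly proportional, so Eq. (7) is applied directly. The inputs follow the shell-model calculation of Friedman and Gal [4], which gives $\Gamma/|\delta m|^2=0.0280\ \mathrm{MeV}^{-1}$, or $R_{\rm std}=35.7$ MeV.

The neutron potential is $U_n=53.8\,f_n$ MeV, where $f_n$ is a Woods–Saxon function of radius 3.268 fm and diffuseness 0.60 fm. The antineutron potential is $U_{\bar n}+iW=4\pi b_0\tilde\rho/m_n$ with $b_0=(1.3+1.9i)$ fm. Here $\tilde\rho$ is the 15-nucleon density folded with a Gaussian of range 0.9 fm.

Two approximations are made in evaluating the averages. The spin–orbit term is dropped. The orbitals and density are replaced by oscillator forms with the same rms radius, 2.57 fm, so that $b=1.713$ fm. With $x=r/b$, the folding gives

$$
U_{\bar n}+iW=(104+152\,i)\,f\ \mathrm{MeV},\qquad f=(1+0.745x^2)\,e^{-0.784x^2}. \tag{15}
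$$

Choose the weight

$$
\varphi=1-cf,\qquad c=\frac{\langle f\rangle}{\langle f^2\rangle},
$$

so that $\langle\varphi f\rangle=0$. For an orbital of angular momentum $\ell$, Eq. (5) becomes

$$
X_\ell=D\varphi-\frac{c}{2\mu b^2}\left[f''+2\left(\frac{\ell+1}{x}-x\right)f'\right],\qquad \frac1{2\mu b^2}=7.53\ \mathrm{MeV},
$$

with primes now denoting $d/dx$. The integrands are smooth, and the trapezoidal rule with step $1/2$ is sufficient. Table I lists what is needed to repeat the sums by hand.

**Table I.** Integrands for $^{16}$O. The weights $w_s=x^2e^{-x^2}/(2\sqrt\pi)$ and $w_p=2x^2w_s$ include the occupancies and the step. Energies are in MeV.

| $x$ | 0.5 | 1.0 | 1.5 | 2.0 | 2.5 | 3.0 |
|---|---|---|---|---|---|---|
| $w_s$ | 0.0549 | 0.1038 | 0.0669 | 0.0207 | 0.0034 | 0.0003 |
| $w_p$ | 0.0275 | 0.2076 | 0.3010 | 0.1653 | 0.0425 | 0.0056 |
| $f$ | 0.9751 | 0.7967 | 0.4586 | 0.1730 | 0.0421 | 0.0066 |
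| $f_n$ | 0.982 | 0.930 | 0.762 | 0.434 | 0.155 | 0.042 |
| $D$ | 48.6 | 32.8 | 6.7 | −5.4 | −4.0 | −1.6 |
| $X_s$ | −9.0 | 2.4 | −13.8 | −25.4 | −14.3 | −4.3 |
| $X_p$ | −2.2 | 15.1 | −3.5 | −20.8 | −13.1 | −4.1 |

The first three moments of $f$ are $0.531$, $0.359$ and $0.270$, so $c=1.48$. The remaining averages are

$$
\langle\varphi\rangle=0.214,\qquad \langle\varphi f^2\rangle=-0.041,\qquad \langle f_n\rangle=0.739,\qquad \langle\varphi f_n\rangle=0.069,
$$

and, in MeV,

$$
\langle W\varphi^2\rangle=9.23,\qquad \langle X^2/W\rangle=5.25,\qquad \langle DX/W\rangle=1.77,\qquad R_0=42.7 .
$$

Thus $R_\varphi=7.24$ MeV. For a medium correction that follows $W$, with any size and phase, Eq. (9) gives

$$
\boxed{\ R\lesssim160\ \mathrm{MeV}=2.4\times10^{23}\ \mathrm s^{-1},\qquad \tau_f\gtrsim2.2\times10^8\ \mathrm s .\ } \tag{16}
$$

The two terms of $R_\varphi$ scale oppositely with $W$. A 20% change in its strength at fixed $D$ therefore moves the ceiling by less than 7%.

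### Dependence on the profile

Repeat the step from Eq. (6) to Eq. (7) with the weight $\varphi-z^*$, where $z$ is any complex number. The cross term in the norm is

$$
\langle(D+iW)(X-iW\varphi)/W\rangle=\langle DX/W\rangle .
$$

This follows from $\langle W\varphi\rangle=0$ and $\langle X-D\varphi\rangle=0$, the latter being the average of a commutator with the neutron Hamiltonian. For every mixing kernel, therefore,

$$
\Gamma\ \ge\ \frac{|\langle\varphi\epsilon\rangle-z\langle\epsilon\rangle|^2}{(7.24-1.77\,\mathrm{Re}\,z+42.7|z|^2)\ \mathrm{MeV}} . \tag{17}
$$

Constant mixing provides a check. The optimal value $z=-0.86$ gives $\Gamma/|\delta m|^2\ge0.0286\ \mathrm{MeV}^{-1}$. The full numerical solutions of Ref. [4] are $0.0280$ and $0.0294\ \mathrm{MeV}^{-1}$ for two treatments of the center of mass. The bound is thus nearly saturated, and its 2% excess over the first value reflects the approximate inputs.

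Equation (17) can be used in three ways.

*Any size, given shape.* The choice $z=\langle\varphi g\rangle/\langle g\rangle$ removes $g$ from the numerator and gives

$$
R\le\frac{7.24-1.77\,\mathrm{Re}\,z+42.7|z|^2}{|0.214-z|^2}\ \mathrm{MeV}. \tag{18}
$$

The only pole is at the value of $z$ belonging to a constant function, which is the cavity assumption.

Suppose $g=\eta h$, with $h\ge0$ and $h/f$ not increasing outward. The weight $\varphi$ changes sign once, from negative to positive, at some radius $x_0$. Hence

$$
\langle\varphi h\rangle=\big\langle\varphi f\,[\,h/f-(h/f)_{x_0}]\big\rangle\le0 ,
$$

so $z\le0$. On that half-line Eq. (18) is largest at $z=0$. Equation (16) therefore covers this entire class of profiles.

*Any shape, given size.* Suppose only that $|g|\le\xi|\delta m|f$. The choice $z=1-c$ makes the weight proportional to $1-f\ge0$. For $\xi<2.7$ this gives

$$
R\le\frac{8.19\ \mathrm{MeV}}{(0.469-0.172\,\xi)^2}. \tag{19}
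$$

*Mixed profiles.* For $g=\eta f+\delta m(\kappa_2f^2+\kappa_nf_n)$ with arbitrary $\eta$, the choice $z=0$ gives

$$
R\le\frac{7.24\ \mathrm{MeV}}{|0.214-0.041\kappa_2+0.069\kappa_n|^2}. \tag{20}
$$

Table II collects the results. In every row the oxygen limit remains stronger than the ILL limit.

**Table II.** Bounds for $^{16}$O. The last column uses $T_b>3.6\times10^{32}$ yr with the published signal efficiency.

| Medium correction | Upper bound on $R/R_{\rm std}$ | Lower limit on $\tau_f$ ($10^8$ s) |
|---|---|---|
| $\propto W$, any size ($z=0$) | 4.4 | 2.2 |
| $\propto\rho$, any size ($z=-0.017$) | 3.8 | 2.3 |
| $\propto W^2$, any size ($z=-0.114$) | 2.1 | 3.2 |
| $\propto U_n$, any size ($z=0.094$) | 15 | 1.2 |
| Any shape, $\xi=1$ | 2.6 | 2.8 |
| Any shape, $\xi=2$ | 15 | 1.2 |
| Any $\eta$, with $\lvert\kappa_2\rvert,\lvert\kappa_n\rvert\le1$ | 19 | 1.0 |

## Non-locality in $n\to\bar n$

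Consider next a transition that proceeds only through a sterile neutron, $n\to n'\to\bar n$, with mixings $\varepsilon_1$ and $\varepsilon_2$. References [5,14] treat the degenerate case with constant potentials. Here the sterile mass is $m_n+\Delta$, with $|\Delta|\ll m_n$.

Let $S_n=15.7$ MeV be the neutron separation energy of $^{16}$O. For $\Delta<-S_n$, the nucleus can emit $n'$ directly. For $\Delta>-S_n$, eliminating the freely propagating $n'$ gives the non-local mixing

$$
\epsilon=-\varepsilon_1\varepsilon_2A^{-1},\qquad A=H_0-E+\Delta>0 .
$$

The bound-state equation gives $\langle A\rangle=\langle U_n\rangle+\Delta$. Positivity gives $\langle A^{-1}\rangle\ge1/\langle A\rangle$. Equation (8) then implies

$$
\Gamma\ \ge\ \frac{|\varepsilon_1\varepsilon_2|^2}{R_0\,(\langle U_n\rangle+\Delta)^2}. \tag{21}
$$

At $\Delta=0$ this has the form of the rate in Ref. [5]. The adjustable detuning used there is replaced by the ground-state average $\langle U_n\rangle=39.8$ MeV, and the estimate becomes a bound.

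In vacuum $\delta m=-\varepsilon_1\varepsilon_2/\Delta$, provided $|\Delta|$ is much larger than the mixings and the inverse flight time. Hence

$$
R\le R_0\left(1+\frac{\langle U_n\rangle}{\Delta}\right)^2 . \tag{22}
$$

No assumption about radial profiles enters this inequality.

For oxygen, $R>10^3R_{\rm std}$ requires $|\Delta|<1.5$ MeV. The ILL limit can be the stronger one only for $-7\lesssim\Delta\lesssim10$ MeV. The blindness of nuclei found in Refs. [5,14] is therefore real, but it is confined to a narrow range of sterile masses.

## Conclusions

Interference among $\Delta\mathcal B=2$ operators cannot switch off the decay of a finite nucleus while free oscillations persist. The cavity relation, Eq. (1), is replaced by the exact Eq. (11) for a common profile, and by the bound of Eq. (7) in general. In oxygen, density-like corrections of any size and phase raise $R$ by less than a factor of five. A further increase by orders of magnitude requires large corrections of different shapes that cancel one another, or a new state close to the neutron mass.

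The inequalities are exact within the single-particle optical model that underlies the standard conversion. They are not a many-body theorem. The oxygen numbers also rely on oscillator orbitals for the averages, and the limits on $\tau_f$ assume an unchanged signal efficiency.

Both search methods remain necessary. Nuclei cover the operators that do not oscillate in vacuum, and beams cover nearly degenerate sterile states. A beam signal well beyond the limits in Table II would point to such a state or to multiple tuning, since a single cancellation of the kinds considered here could not explain it.
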